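\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{exa}[teo]{Example}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\allowdisplaybreaks

\begin{document}

\title{On the Extremal Ehrhart Coefficients of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Ferroni's conjecture that the uniform matroid has the largest Ehrhart coefficients among connected matroids of given rank and size. For each degree $m\geq 2$ and all large $n$, we show that this bound holds in rank $k$ and size $n$ if and only if $\min(k,n-k)\leq 3$. We also find the true size of the extremal coefficients: for fixed $k\geq 4$ and $m\geq 2$, the largest and the most negative coefficient of degree $m$ both have order $n^{k-2}(\log n)^{m-2}$.
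\end{abstract}

\maketitle

\section{Introduction}

Let $i(M,t)=\sum_m c_m(M)t^m$ be the Ehrhart polynomial of the base polytope $\mathscr{P}(M)$ of a matroid $M$. We write $\mathscr{C}(k,n)$ for the family of connected matroids of rank $k$ on $n$ elements, and $\preceq$ for the coefficientwise order. In \cite{minimal} Ferroni proved that the \emph{minimal matroid} $T_{k,n}$, the member of $\mathscr{C}(k,n)$ with the fewest bases, has positive Ehrhart coefficients, and that relaxing a circuit-hyperplane never decreases a coefficient. He also proposed the following.

\begin{conj}[{\cite[Conjecture 1.5]{minimal}}]\label{conj}
Every $M\in\mathscr{C}(k,n)$ satisfies
\[ i(T_{k,n},t)\preceq i(M,t)\preceq i(U_{k,n},t).\]
\end{conj}

Both inequalities hold in rank two, by Ferroni, Jochemko and Schr\"oter \cite{FJS}, and for lattice path matroids, by Ferroni, Morales and Panova \cite{FMP}. Panzer \cite{panzer} proved both for the linear coefficient of every connected matroid. The lower bound fails in general: Ferroni \cite{notpositive} found matroids with negative Ehrhart coefficients in every rank $k\geq3$. The upper bound holds for these examples, and indeed for all paving matroids, by Deligeorgaki, McGinnis and Vindas-Mel\'endez \cite{DMV}. It is restated in \cite{FMP} as an open conjecture that is believed to be true.

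We show that the upper bound is false. For instance, if $M$ is the truncation to rank $4$ of the binary projective geometry $\PG(6,2)$, then
\[ c_2(M)=190.1\ldots\;>\;162.3\ldots=c_2(U_{4,127}),\]
see Example \ref{example}. Our first result determines, for each degree and all large sizes, the ranks in which each half of the conjecture holds. Degrees $0$ and $1$ are covered by \cite{panzer}.

\begin{teo}\label{classification}
For every $m\geq2$ there is an $n_0(m)$ such that, for all $n\geq n_0(m)$ and all $1\leq k\leq n-1$:
\begin{enumerate}[\normalfont(a)]
\item $c_m(M)\leq c_m(U_{k,n})$ for all $M\in\mathscr{C}(k,n)$ if and only if $\min(k,n-k)\leq3$;
\item $c_m(M)\geq c_m(T_{k,n})$ for all $M\in\mathscr{C}(k,n)$ if and only if $\min(k,n-k)\leq2$.
\end{enumerate}
\end{teo}

Part (b) extends \cite{FJS,notpositive} to each prescribed degree. The positive half of (a) needs no restriction on $m$ or $n$. For simple matroids of rank three it follows from \cite{DMV}, so the point of the next statement is that parallel elements are allowed.

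\begin{teo}\label{rankthree}
Every loopless matroid $M$ of rank $3$ on $n$ elements satisfies $i(M,t)\preceq i(U_{3,n},t)$.
\end{teo}

In fixed rank one has $c_m(U_{k,n})=O((\log n)^m)$. The bounds that replace Conjecture \ref{conj} are much larger, and we determine them up to a constant factor.

\begin{teo}\label{order}
Let $k\geq3$ and $m\geq2$. There are constants $C=C(k)$ and $c=c(k,m)>0$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item Every matroid $M$ of rank $k$ on $n$ elements has $|c_m(M)|\leq C\,n^{k-2}(\log n)^{m-2}$.
\item For all large $n$, some $M\in\mathscr{C}(k,n)$ has $c_m(M)\leq -c\,n^{k-2}(\log n)^{m-2}$.
\item If $k\geq4$, then for all large $n$ some $M\in\mathscr{C}(k,n)$ has $c_m(M)\geq c\,n^{k-2}(\log n)^{m-2}$.
\end{enumerate}
\end{teo}

The mechanism is as follows. When the hyperplanes of a matroid have bounded size, each of them contributes to $c_m$ an amount proportional to an alternating sum of beta invariants. For a circuit-hyperplane the contribution is negative, which is what \cite{notpositive} exploits. For a hyperplane with many dependent lines, such as the Fano plane, it can be positive. Random subsets of projective geometries realize both signs in every rank $k\geq4$.

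We do not determine the least $n_0(m)$, nor the extremal coefficients when $m$ grows with $n$. We also do not address $h^*$-polynomials. The real-rootedness conjecture of \cite{minimal} was disproved by Fu \cite{fu}, and to our knowledge the unimodality conjecture of \cite{deloera} is still open.

\section{Lattice points and chains of flats}

For integers $a\geq1$ and $d\geq0$ define the polynomials
\[ \varphi_a(z)=\binom{z+a-1}{a-1}=\prod_{j=1}^{a-1}\Bigl(1+\frac zj\Bigr),\qquad \psi_d(z)=\varphi_{d+1}(z-1)=[w^d](1-w)^{-z}.\]
For $y\in\N$, the number of weakly increasing words of length $y$ on $a$ letters is $\varphi_a(y)$. Note that $\psi_0=1$, that $\psi_d(z)=z\varphi_d(z)/d$ for $d\geq1$, and that $\sum_{d+d'=e}\psi_d(z)\psi_{d'}(z')=\psi_e(z+z')$. The estimates we need for these polynomials are collected in the Appendix.

Let $M$ be a loopless matroid of rank $k$ on a set $E$ of size $n$, and let $t\geq1$ be an integer. For $x\in\N^E$ put $x(F)=\sum_{e\in F}x_e$, and say that $x$ \emph{violates} a flat $F$ if $x(F)>t\rk(F)$. The lattice points of $t\mathscr{P}(M)$ are the vectors $x\in\N^E$ with $x(E)=kt$ that violate no flat.

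Inclusion-exclusion formulas of the next kind go back to Derksen and Fink \cite{DF}; see \cite{FSS} for versions with chains of flats. We include the proof because we allow $x(E)\neq kt$.

\begin{lema}\label{chains}
Let $x\in\N^E$ with $x(E)\leq kt+1$. The sum of $(-1)^\ell$ over all chains $F_1\subsetneq\dots\subsetneq F_\ell$, $\ell\geq0$, of proper flats violated by $x$ equals $1$ if $x$ violates no proper flat, and $0$ otherwise.
\end{lema}

\begin{proof}
Put $\varepsilon(F)=x(F)-t\rk(F)$ and suppose that some proper flat is violated. Since $\varepsilon(E)\leq1$, the maximum of $\varepsilon$ over all flats is attained at a proper flat $Z$. For every flat $F$, submodularity and $x\geq0$ give
\[\varepsilon(F\cap Z)\geq\varepsilon(F)+\varepsilon(Z)-\varepsilon(F\vee Z)\geq\varepsilon(F).\]
Thus $F\mapsto F\cap Z$ is an order-preserving self-map of the poset of violated proper flats, and $F\supseteq F\cap Z\subseteq Z$. The poset is therefore contractible, and its reduced Euler characteristic vanishes.
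\end{proof}

From now on a \emph{chain} is a nonempty chain $\F=(F_1\subsetneq\dots\subsetneq F_\ell)$ of nonempty proper flats. We always write $r_i=\rk(F_i)$, $f_i=|F_i|$, $r=r_\ell$ and $f=f_\ell$. Let $J(\F)$ be the set of integer tuples $\bj=(j_1,\dots,j_r)$ with $1\leq j_1\leq\dots\leq j_r$ and $j_{r_i}\leq f_i$ for all $i$. Put
\[ w_\bj(t)=\varphi_{j_1}(t)\prod_{a=2}^r\psi_{j_a-j_{a-1}}(t).\]

\begin{prop}\label{formula}
The following identity of polynomials holds:
\begin{equation}\label{main}
i(M,t)=\varphi_n(kt)+\sum_{\F}(-1)^\ell\sum_{\bj\in J(\F)}w_\bj(t)\,\psi_{n-j_r}\bigl((k-r)t\bigr).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{chains} it suffices to count, for each chain $\F$, the vectors with $x(E)=kt$ that violate all of its flats. Label $E$ by $1,\dots,n$ so that each $F_i$ is an initial segment. Encode $x$ as the weakly increasing word in which the letter $e$ occurs $x_e$ times, and let $j_a$ be the letter in position $at+1$. Then $F_i$ is violated exactly when $j_{r_i}\leq f_i$. Given $j_1,\dots,j_r$, there are $w_\bj(t)$ choices for the first $rt+1$ letters. The remaining $(k-r)t-1$ letters can be chosen in $\psi_{n-j_r}((k-r)t)$ ways.
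\end{proof}

Cutting words in this way corresponds to the subdivision into snakes used in \cite{FMP}. For the uniform matroid we use Katzman's formula \cite{katzman}:
\begin{equation}\label{katz}
i(U_{k,n},t)=\sum_{j=0}^{k-1}(-1)^j\binom nj\varphi_n\bigl((k-j)t-j\bigr).
\end{equation}

\begin{exa}\label{example}
Let $M$ be the truncation of $\PG(6,2)$ to rank $4$. It is connected and has $n=127$ points, $2667$ three-point lines and $11811$ Fano planes. Grouping the chains in \eqref{main} by their largest flat gives
\[ i(M,t)=\varphi_n(4t)-n\psi_{n-1}(3t)-2667\sum_{j=1}^3b_j\psi_{n-j}(2t)-11811\sum_{j=1}^7b'_j\psi_{n-j}(t),\]
where $b_j=\varphi_j(2t)-3\psi_{j-1}(t)$ and $b'_j=\varphi_j(3t)-7\psi_{j-1}(2t)-7\sum_{i\leq\min(3,j)}b_i\psi_{j-i}(t)$. Modulo $t^2$,
\begin{align*}
(b_j)&=\bigl(-2,\ 1-t,\ 1+\tfrac32t\bigr),\\
(b'_j)&=\bigl(8,\ -6+10t,\ -6-13t,\ 1-5t,\ 1+\tfrac5{12}t,\ 1+\tfrac{83}{30}t,\ 1+\tfrac{21}5t\bigr).
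\end{align*}
Also $\psi_d(z)\equiv\frac zd+\frac{z^2}d\sum_{j<d}\frac1j$ modulo $z^3$. To two decimals, the first two terms of $i(M,t)$ contribute $172.62$ to $c_2(M)$, the lines contribute $-30.84$, and the planes contribute $48.35$. Formula \eqref{katz} for $U_{4,127}$ has the same first two terms, and its other two terms contribute $-8.94$ and $-1.33$. Hence $c_2(M)-c_2(U_{4,127})>27$.
\end{exa}

\section{The size of the Ehrhart coefficients}

We bound coefficients by estimating polynomials on the disc
\[\D_n=\{t\in\mathbb{C}:|t|\leq1/\log n\}.\]
By Cauchy's inequality, a polynomial bounded by $K$ on $\D_n$ has $m$-th coefficient at most $K(\log n)^m$ in absolute value. We begin with the uniform matroid.

\begin{lema}\label{uniform}
We have $|c_m(U_{k,n})|\leq C(k\log n)^m$ for an absolute constant $C$.
\end{lema}

\begin{proof}
Let $|t|\leq1/(k\log n)$. By Lemma \ref{estimates}(i) and (ii), the term $j=0$ of \eqref{katz} is $O(1)$, and each term $j\geq1$ is $O\bigl(\frac1{\log n}\cdot\frac n{j(n-j)}\bigr)$. The sum is $O(1)$, and Cauchy's inequality applies.
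\end{proof}

In the rest of this section $M$ is loopless of rank $k\geq3$, and implied constants depend only on $k$. For a flat $F$, let $\delta(F)$ be $|F|$ minus the size of a largest parallel class in $F$. Let $\kappa_F(i)$ be $1$ minus the number of parallel classes in $F$ of size at least $i$. Separating the values of $i$ up to the largest class size from the others, we get
\begin{equation}\label{kappa}
\sum_{i=1}^{|F|}|\kappa_F(i)|=2\delta(F).
\end{equation}

\begin{lema}\label{count}
For $2\leq r\leq k-1$, the sum of $\delta(F_1)f$ over all chains with $r_1\geq2$ and $r_\ell=r$ is $O(n^r)$.
\end{lema}

\begin{proof}
Fix the ranks $r_1<\dots<r_\ell$. An independent tuple $(e_1,\dots,e_r)$ determines the chain in which $F_i$ is the closure of $\{e_1,\dots,e_{r_i}\}$. To produce a given chain, there are $f_1$ choices for $e_1$, at least $\delta(F_1)$ for $e_2$, and $f_i-f_{i-1}$ for $e_{r_{i-1}+1}$. So the chain arises from at least
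\[ \delta(F_1)f_1\prod_{i=2}^\ell(f_i-f_{i-1})\geq\delta(F_1)f/\ell\]
tuples. There are at most $n^r$ tuples in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}(a)]
Deleting loops does not change $i(M,t)$, so let $M$ be loopless. We may assume that $n$ is large. It suffices to prove that
\begin{equation}\label{goal}
i(M,t)=O\bigl(n^{k-3}+n^{k-2}|t|^2\bigr)\qquad(t\in\D_n).
\end{equation}
We use Lemma \ref{estimates}(ii) throughout. In \eqref{main} we have $\varphi_n(kt)=O(1)$. At most $n/j$ parallel classes have size at least $j$, so the chains consisting of one parallel class contribute
\[O\Bigl(|t|\sum_{j<n}\frac n{j(n-j)}\Bigr)=O(1).\]

Group each chain $\F$ having $r_1\geq2$ with the chains obtained by inserting a parallel class $P\subseteq F_1$ at its bottom. Inserting $P$ changes the sign and adds the condition $j_1\leq|P|$. Hence the group contributes
\[(-1)^\ell\sum_{i=1}^{f_1}\kappa_{F_1}(i)V_i(t),\qquad V_i(t)=\sum_{\bj\in J(\F),\ j_1=i}w_\bj(t)\psi_{n-j_r}\bigl((k-r)t\bigr).\]
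By the convolution identity for $\psi$, the tuples with $j_r>i$ contribute to $|V_i(t)|$ at most
\[\varphi_i(|t|)\sum_{j=i+1}^f\psi_{j-i}\bigl((r-1)|t|\bigr)\psi_{n-j}\bigl((k-r)|t|\bigr)=O\Bigl(\sum_{j=i+1}^f\frac{|t|^2}{(j-i)(n-j)}\Bigr)=O\Bigl(\frac{|t|^2f}n\Bigr).\]
For the last step, note that $\sum_j\frac1{(j-i)(n-j)}$ is at most $2f/n$ if $f\leq n/2$, and is always at most $2$.

The constant tuple contributes $\varphi_i(t)\psi_{n-i}((k-r)t)$. This is $O(f/n)$, since $1/(n-i)\leq2i/n$. When $r=k-1$, Lemma \ref{estimates}(iii) shows more precisely that it equals $t\varphi_n(t)/(n-i)+O(|t|^2f/n)$.

Now sum over all groups, using \eqref{kappa} and Lemma \ref{count}. Those with $r\leq k-2$ contribute $O(n^{k-3})$. Those with $r=k-1$ contribute $\lambda t\varphi_n(t)+O(n^{k-2}|t|^2)$ for some number $\lambda$. Therefore
\[ i(M,t)=R(t)+\lambda t\varphi_n(t)+O(n^{k-2}|t|^2),\]
where $R$ is a polynomial that is $O(n^{k-3})$ on $\D_n$. Comparing linear terms gives $\lambda=c_1(M)-R'(0)$. Panzer \cite{panzer} proved that $0\leq c_1(M)\leq c_1(U_{k,n})$ for every matroid of rank $k$ and size $n$. So Lemma \ref{uniform} and Cauchy's inequality give $\lambda=O(n^{k-3}\log n)$. Thus $\lambda t\varphi_n(t)=O(n^{k-3})$ on $\D_n$, which proves \eqref{goal}.
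\end{proof}

\section{Matroids with small hyperplanes}

Let $N$ be a loopless matroid of rank $k\geq3$. For a subset $S$ of its ground set, put
\[ b(S)=\sum_{A\subseteq S}(-1)^{|S\smallsetminus A|}\bigl(|A|-\rk(A)\bigr).\]
For $|S|\geq2$ this is Crapo's beta invariant of $N|S$, up to sign. It vanishes when $N|S$ has a coloop. The quantity that governs the Ehrhart coefficients is
\[\sigma(N)=\sum_{\rk(S)=k-1}\frac{b(S)}{|S|-1}.\]
For a hyperplane $H$, let $A_H(t)$ be the number of $x\in\N^H$ with $x(H)=(k-1)t+1$ that violate no flat strictly contained in $H$. Lemma \ref{chains} applied to $N|H$, together with the word encoding, gives
\begin{equation}\label{AH}
A_H(t)=-\sum_{\F:\ F_\ell=H}(-1)^\ell\sum_{\bj\in J(\F)}w_\bj(t).
\end{equation}
In particular $A_H$ agrees with a polynomial for $t\geq1$, which we also call $A_H$.

The next proof applies the Minkowski additivity of linear Ehrhart coefficients, used in \cite{JR,panzer}, to Postnikov's trimmed polytopes \cite{postnikov}. The signed Minkowski decomposition is that of \cite{ABD}.

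\begin{lema}\label{linear}
We have $A_H(0)=0$ and $A_H'(0)=\sum_Sb(S)/(|S|-1)$, where $S$ runs over the spanning subsets of $H$.
\end{lema}

\begin{proof}
The support $S$ of a vector counted by $A_H(t)$ spans $H$, so $|S|\geq2$. The vectors with support $S$ are the $x\in\mathbb{Z}^S$ with $x(S)=(k-1)t+1$ and $x(T)\leq t\rk(T)$ for all $T\subsetneq S$. (These inequalities force $x_e\geq1$ for all $e\in S$.) Their number is $\tau(t\mathscr{P}(N|S))$, where
\[\tau(Q)=\#\{x\in\mathbb{Z}^S: x-\be_i\in Q\text{ for all }i\in S\}.\]

Let $\Delta_I$ be the convex hull of the $\be_i$ with $i\in I$, and let $Q$ be an integral generalized permutohedron. Every lattice point of a Minkowski sum of two such polytopes is a sum of lattice points of the summands \cite[Corollary 46.2c]{schrijver}. So inclusion-exclusion gives
\[\tau(Q)=\sum_{\varnothing\neq I\subseteq S}(-1)^{|I|-1}\#\bigl((Q+\Delta_I)\cap\mathbb{Z}^S\bigr).\]
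The number of lattice points in a nonnegative integer Minkowski combination of lattice polytopes is a polynomial in the coefficients \cite{mcmullen}. Hence $\tau(tQ)$ is a polynomial in $t$ with constant term $\tau(\{0\})=0$, and its linear coefficient $L(Q)$ is Minkowski additive.

If $I\neq S$, then $\tau(-t\Delta_I)=0$, because some coordinate is constant on $\Delta_I$. On the other hand $\tau(-t\Delta_S)=\psi_{|S|-1}(t)$, so $L(-\Delta_S)=1/(|S|-1)$.

Define integers $\gamma_I$ by $\rk(T)=-\sum_{\varnothing\neq I\subseteq T}\gamma_I$ for all $T\subseteq S$. By M\"obius inversion, $\gamma_S=b(S)$. The maximum of $x(T)$ on $-\Delta_I$ is $-1$ if $I\subseteq T$ and $0$ otherwise. Comparing these maxima shows that
\[\mathscr{P}(N|S)+\sum_{\gamma_I<0}|\gamma_I|(-\Delta_I)=\sum_{\gamma_I>0}\gamma_I(-\Delta_I).\]
Thus $L(\mathscr{P}(N|S))=b(S)/(|S|-1)$. Summing over $S$ completes the proof.
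\end{proof}

For example, a circuit-hyperplane has $A_H'(0)=1/(k-1)$. The Fano plane has $A_H'(0)=\frac73-\frac{21}4+\frac{14}5-\frac12=-\frac{37}{60}$, which agrees with $\sum_jb'_j$ in Example \ref{example}.

To obtain connected matroids of every rank, let $N^{(s)}$, for $s\geq1$, be the truncation of $N\oplus U_{s,s}$ to rank $k+s-1$. Every basis of $N$ forms a circuit together with the $s$ new elements, so $N^{(s)}$ is connected.

\begin{prop}\label{asymptotic}
Fix $k\geq3$, $m\geq2$ and $h$. Let $N$ be a loopless matroid of rank $k$ on $\nu$ elements whose hyperplanes have at most $h$ elements, and let $1\leq s\leq\nu$. Then, as $\nu\to\infty$,
\[ c_m(N^{(s)})=-\frac{\sigma(N)}\nu\,[t^{m-2}]\bigl(\varphi_s(t)\varphi_\nu(t)\bigr)+O\bigl(\nu^{k-2}(\log\nu)^{m-3}\bigr),\]
where the implied constant depends only on $k$ and $h$.
\end{prop}

\begin{proof}
Let $E$ be the ground set of $N$. A lattice point of $t\mathscr{P}(N^{(s)})$ is a pair $(x,x')$ of the following form. The vector $x\in\N^E$ violates no flat of $N$, and $x(E)=(k-1)t+y$ with $0\leq y\leq t$. The vector $x'\in\{0,\dots,t\}^s$ satisfies $\sum_i(t-x'_i)=y$, which leaves $\varphi_s(y)$ choices. Applying Lemma \ref{chains} and the word encoding to $x$, we obtain
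\begin{align*}
i(N^{(s)},t)={}&\sum_{y=0}^t\varphi_s(y)\varphi_\nu\bigl((k-1)t+y\bigr)\\
&+\sum_\F(-1)^\ell\sum_{\bj\in J(\F)}w_\bj(t)\sum_{y=0}^t\varphi_s(y)\varphi_{\nu-j_r+1}\bigl((k-1-r)t+y-1\bigr).
\end{align*}
Regard the sums over $y$ as polynomials in $t$, and let $t\in\D_\nu$. By Lemma \ref{parts}, the first sum is $O(1)$, and the inner sum in the second line equals
\[\varphi_s(t)\psi_{\nu-j_r+1}\bigl((k-r)t\bigr)+O(\nu^{-2})=\varphi_s(t)\psi_\nu\bigl((k-r)t\bigr)+O(\nu^{-2}).\]
Here we used $j_r\leq h$, together with $\psi_d(z)=\psi_{d-1}(z)(z+d-1)/d$ and $\psi_\nu((k-r)t)=O(1/\nu)$.

Since proper flats have at most $h$ elements, the sets $J(\F)$ and the polynomials $w_\bj$ and $A_H$ belong to finite lists that depend only on $k$ and $h$. There are $O(\nu^r)$ chains with $r_\ell=r$, so those with $r\leq k-2$ contribute $O(\nu^{k-3})$. For the others we use \eqref{AH}, and then Lemma \ref{linear}:
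\begin{align*}
i(N^{(s)},t)&=-\varphi_s(t)\psi_\nu(t)\sum_HA_H(t)+O(\nu^{k-3})\\
&=-\frac{\sigma(N)}\nu\,t^2\varphi_s(t)\varphi_\nu(t)+O\bigl(\nu^{k-2}(\log\nu)^{-3}\bigr).
\end{align*}
Cauchy's inequality finishes the proof.
\end{proof}

It remains to make $\sigma(N)$ large, with a prescribed sign.

\begin{prop}\label{random}
Let $k\geq3$ and $\epsilon\in\{1,-1\}$, with $\epsilon=1$ if $k=3$. There are $h$ and $c>0$ such that, for every large $\nu$, some simple matroid $N$ of rank $k$ on $\nu$ elements has all hyperplanes of size at most $h$ and satisfies $\epsilon\,\sigma(N)\geq c\,\nu^{k-1}$.
\end{prop}

\begin{proof}
Put $r=k-1$, and choose $e\in\{2,3\}$ with $e\leq r$ and $(-1)^{r-e}=\epsilon$. Let $q\geq3$ be a prime power, to be fixed below in terms of $r$, and put $\rho=q^{1-e}$. Let $D$ be the largest integer with $q^D\leq\nu$.

Select each point of $\PG(D-1,q)$ independently with probability $\rho$. The resulting set $X$ has at most $\nu/2$ points. Add $\nu-|X|$ coloops to $X$ and truncate to rank $k$. This gives a simple matroid $N$ whose hyperplanes have at most $q^r+r$ elements. If a set $S$ of rank $r$ contains an added element, then that element is a coloop of $N|S$, and $b(S)=0$. Hence
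\[\mathbb{E}\,\sigma(N)=\qb Dr\,\Sigma,\qquad\Sigma=\sum_{S\text{ spanning }\PG(r-1,q)}\frac{\rho^{|S|}b(S)}{|S|-1}.\]
Since $\qb Dr\geq q^{r(D-r)}\geq(\nu/q^{r+1})^r$, it suffices to find $q$ with $\epsilon\Sigma>0$.

Let $\eta_d(v)$ be the expected nullity of a random subset of $\PG(d-1,q)$ of density $v$. The definition of $b$ gives $\eta_d(v)=\sum_Sv^{|S|}b(S)$, summed over all subsets $S$ of $\PG(d-1,q)$, and only the sets with $|S|\geq3$ contribute. Write $\rho^{|S|}/(|S|-1)=\rho\int_0^\rho v^{|S|-2}\,dv$. M\"obius inversion in the lattice of subspaces then yields
\[\Sigma=\rho\sum_{d=2}^r(-1)^{r-d}q^{\binom{r-d}2}\qb rd I_d,\qquad I_d=\int_0^\rho\frac{\eta_d(v)}{v^2}\,dv.\]
As $q\to\infty$ we have $q^{\binom{r-d}2}\qb rd\sim q^{\binom r2-\binom d2}$. We must therefore show that the term $d=e$ dominates among the nonnegative numbers $q^{-\binom d2}I_d$.

Let $p_d\sim q^{d-1}$ be the number of points of $\PG(d-1,q)$. The nullity of a set of $a$ points is at most $\min\bigl(a,\binom a3\bigr)$, so $\eta_d(v)\leq\min\bigl(p_dv,(p_dv)^3\bigr)$. Consequently
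\[ I_d=O(q^{d-1}\log q)\qquad\text{and}\qquad I_2=O(q^3\rho^2).\]
On the other hand $\rho\geq1/p_e$. For $1/(2p_e)\leq v\leq1/p_e$, the probability that the random subset of $\PG(e-1,q)$ has more than $e$ points is bounded away from zero as $q\to\infty$. Thus $I_e=\Omega(q^{e-1})$.

If $e=2$, the term $d=2$ is $\Omega(1)$ and the others are $O(q^{-1}\log q)$. If $e=3$, the term $d=3$ is $\Omega(q^{-1})$, the term $d=2$ is $O(q^{-2})$, and the others are $O(q^{-3}\log q)$. In both cases $\Sigma$ has sign $(-1)^{r-e}=\epsilon$ for large $q$.
\end{proof}

All coefficients of $\varphi_s$ are nonnegative and $\varphi_s(0)=1$, so
\[[t^{m-2}]\varphi_s(t)\varphi_\nu(t)\geq[t^{m-2}]\varphi_\nu(t)\sim\frac{(\log\nu)^{m-2}}{(m-2)!}.\]
Hence there is $c=c(k,m)>0$ such that, for large $\nu$, the matroids of Proposition \ref{random} satisfy
\begin{equation}\label{large}
-\epsilon\,c_m(N^{(s)})\geq c\,\nu^{k-2}(\log\nu)^{m-2}\qquad\text{for all }1\leq s\leq\nu.
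\end{equation}

\begin{proof}[Proof of Theorem \ref{order}(b) and (c)]
Apply \eqref{large} with $s=1$ and $\nu=n-1$. Take $\epsilon=1$ for (b) and $\epsilon=-1$ for (c).
\end{proof}

\section{The Ehrhart polynomial in rank three}

We continue to encode vectors as weakly increasing words. The proof of Theorem \ref{rankthree} rests on one positivity statement.

\begin{lema}\label{cell}
Let an ordered set $E$ be split into consecutive intervals $A,P,B,Q,C$, where $A$, $P$ and $Q$ are nonempty. For $t\geq1$, let $\Theta(t)$ count the $x\in\N^E$ with $x(E)=3t$, $x(P)\leq t$ and $x(Q)\leq t$ whose letters in positions $t+1$ and $2t+1$ lie in $P$ and $Q$ respectively. Then $\Theta$ agrees with a polynomial with nonnegative coefficients.
\end{lema}

We reduce the lemma to a statement about linear coefficients. This idea is due to Ferroni, Morales and Panova \cite{skew}, who used it for order polynomials of skew shapes. Related positivity results for closed polytopes were obtained by Li and Shao \cite{LS1,LS2}; the regions counted here are half-open.

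\begin{proof}
Call the nonempty intervals \emph{blocks}. To each block $Y$ attach a variable $u_Y$, and put $X_Y=(1-u_Y)^{-1}$. The number of ways to have $x(Y)=y$ is the coefficient of $u_Y^{|Y|-1}$ in $X_Y^{y+1}$.

\smallskip
\emph{Step 1: a transfer matrix.} A \emph{state} is a strictly increasing tuple of blocks, which we view as the positions of several walkers. For states $S\leq S'$ of the same length, compared coordinatewise, put
\[Z(S,S')=\prod_i\ \prod_{S_i\leq Y\leq S'_i}X_Y,\]
and put $Z(S,S')=0$ otherwise. Then $Z^t(S,S')$ is a sum over walks with $t$ steps. In each step, a walker collects $X_Y$ for every block $Y$ that it visits, including both endpoints.

Suppose that $C\neq\varnothing$, and take $S=(A,P,Q)$ and $S'=(P,Q,C)$. Say that the first walker enters $P$ at step $\alpha$, the second leaves $P$ at step $\beta$ and enters $Q$ at step $\gamma$, and the third leaves $Q$ at step $\delta$. These numbers lie in $\{1,\dots,t\}$. The constraints are $\beta\leq\alpha$, $\delta\leq\gamma$ and $\beta\leq\gamma$, with $\beta=\gamma$ if $B=\varnothing$. Under the substitution
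\[x(A)=\alpha,\quad x(A\cup P)=t+\beta,\quad x(A\cup P\cup B)=t+\gamma,\quad x(E\smallsetminus C)=2t+\delta,\]
they become exactly the conditions that define $\Theta(t)$. The walk has weight $X_A^{-1}\prod_YX_Y^{x(Y)+1}$. Therefore $\Theta(t)$ is the coefficient of a fixed monomial in $X_AZ^t(S,S')$.

If $C=\varnothing$, then $x(Q)=t$. When $B\neq\varnothing$, the same argument shows that $\Theta(t)$ is $\varphi_{|Q|}(t)$ times a coefficient of $X_AZ^t(S,S')$, now with $S=(A,P)$ and $S'=(P,B)$. When $B=C=\varnothing$, we simply have $\Theta=\varphi_{|A|}\varphi_{|P|}\varphi_{|Q|}$.

\smallskip
\emph{Step 2: reduction to linear coefficients.} The matrix $Z$ is triangular, and it is unitriangular modulo the variables. Thus $Z^t=\exp(t\log Z)$, and the coefficient of each monomial is a polynomial in $t$. It suffices to prove that
\[(\log Z)(R,R')=\frac d{dt}Z^t(R,R')\Big|_{t=0}\]
has nonnegative coefficients whenever $S\leq R\leq R'\leq S'$.

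For such states $R'_i\leq R_{i+1}$. Call walkers $i$ and $i+1$ \emph{linked} if equality holds. Consecutive walkers that are not linked do not constrain each other, so $Z^t(R,R')$ factors over the maximal groups of linked walkers. A stationary walker is never linked, and it contributes a factor $X_Y^t$. Every other group contributes a factor that vanishes at $t=0$. The derivative at $t=0$ is thus a sum of series $\log X_Y$ if no walker moves, and it is zero if two groups move. It remains to treat a single moving group. Let $G$ be its factor, and let $\dot G$ be the derivative of $G$ at $t=0$.

\smallskip
\emph{Step 3: a single group.} Suppose first that the group is one walker, which moves through the blocks $Y_0<\dots<Y_d$ with $d\geq1$. The coefficient in $G$ of a monomial of degree $a$ in these variables counts weakly increasing sequences of length $d+a$ in $\{1,\dots,t\}$. It equals $\psi_{d+a}(t)$, whose linear coefficient is $1/(d+a)$. Hence
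\begin{equation}\label{integral}
\dot G=\int_0^1\theta^{d-1}\prod_{i=0}^d\frac1{1-\theta u_{Y_i}}\,d\theta.
\end{equation}

A larger group consists of the second walker, linked to the first, to the third, or to both. Linking the first walker is possible only if it moves from $A$ to $P$ and the second starts at $P$. Write $G[u_P]$ for the factor before this link is added. It depends on $u_P$ only through the weight $X_P^\beta$. Since
\[\sum_{\alpha=\beta}^tX_A^\alpha X_P^{t-\alpha+1+\beta}=X_P\,\frac{X_A^{t+1}X_P^\beta-X_P^{t+1}X_A^\beta}{X_A-X_P},\]
and $G$ vanishes at $t=0$, the derivative after linking is
\[X_P\,\frac{X_A\dot G[u_P]-X_P\dot G[u_A]}{X_A-X_P}.\]
Now observe that
\[\frac1{X_A-X_P}\Bigl(\frac{X_A}{1-\theta u_P}-\frac{X_P}{1-\theta u_A}\Bigr)=\frac{1-\theta}{(1-\theta u_A)(1-\theta u_P)}.\]
So linking the first walker multiplies the integrand in \eqref{integral} by $(1-\theta)X_P/(1-\theta u_A)$. By reversing time, linking the third multiplies it by $(1-\theta)X_Q/(1-\theta u_C)$. The two operations involve disjoint sets of variables and can be performed one after the other. In every case the integrand has nonnegative coefficients for $0\leq\theta\leq1$.
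\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthree}]
Given a partition $\pi$ of $E$ into at least three classes, let $U_\pi$ be the rank three matroid whose bases are the triples that meet three different classes. The lattice points of $t\mathscr{P}(U_\pi)$ are the $x\in\N^E$ with $x(E)=3t$ and $x(P)\leq t$ for every class $P$.

Order $E$ so that the classes are intervals. For such an $x$, the letters in positions $t+1$ and $2t+1$ lie in classes $P<Q$, and $P$ is not the first class. Once $P$ and $Q$ are specified, the inequalities for all other classes hold automatically. So the number $\Theta_{P,Q}(t)$ of these points is of the form treated in Lemma \ref{cell}.

Let $\pi$ be the partition of $M$ into parallel classes. A lattice point of $t\mathscr{P}(U_\pi)$ outside $t\mathscr{P}(M)$ violates some flat $L$ of rank two. This flat is unique, since for $L\neq L'$ we have $x(L)+x(L')\leq x(E)+x(L\cap L')\leq4t$. If the classes in $L$ are placed first, then $L$ is violated exactly when $Q\subseteq L$. Thus $i(U_\pi,t)-i(M,t)$ is a sum of polynomials $\Theta_{P,Q}$, and $i(M,t)\preceq i(U_\pi,t)$.

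Next, let $\pi'$ be obtained from a partition $\pi$ by splitting one class into $P_1$ and $P_2$, and place $P_1,P_2$ first in the order. A lattice point of $t\mathscr{P}(U_{\pi'})$ lies outside $t\mathscr{P}(U_\pi)$ exactly when $x(P_1\cup P_2)>t$, that is, when its letter in position $t+1$ lies in $P_2$. Therefore
\[i(U_{\pi'},t)-i(U_\pi,t)=\sum_Q\Theta_{P_2,Q}(t)\succeq0.\]
Repeated splitting leads to $U_{3,n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Duality preserves Ehrhart polynomials and connectedness, and it sends $U_{k,n}$ and $T_{k,n}$ to $U_{n-k,n}$ and $T_{n-k,n}$. So assume $k\leq n/2$. For $k=1$ the only connected matroid is $U_{1,n}=T_{1,n}$. For $k=2$ both inequalities are proved in \cite{FJS}. For $k=3$ the upper bound is Theorem \ref{rankthree}.

For the converses, choose $3\leq k_0\leq k$, and put $s=k-k_0+1$ and $\nu=n-s$. Then $s\leq n/2\leq\nu$. If $N$ has rank $k_0$ and size $\nu$ and is given by Proposition \ref{random}, then $N^{(s)}\in\mathscr{C}(k,n)$.

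For (b), take $k_0=3$ and $\epsilon=1$. By \eqref{large} and \cite{minimal}, we have $c_m(N^{(s)})<0\leq c_m(T_{k,n})$ once $n$ is large in terms of $m$.

For (a), let $k\geq4$, and take $k_0=\min(k,m+3)$ and $\epsilon=-1$. By \eqref{large}, $c_m(N^{(s)})\geq c\,n^{k_0-2}$, where $c>0$ depends only on $m$. If $k\leq m+3$, this is at least $cn^2$, while Lemma \ref{uniform} gives $c_m(U_{k,n})=O_m((\log n)^m)$. If $k>m+3$, it equals $cn^{m+1}$, while $c_m(U_{k,n})=O((n\log n)^m)$. In both cases $c_m(N^{(s)})>c_m(U_{k,n})$ once $n$ is large in terms of $m$.
\end{proof}

\section{Appendix}

Here we prove the estimates for $\varphi$ and $\psi$ used above. We write $\mathrm{B}(a,b)=\frac{(a-1)!(b-1)!}{(a+b-1)!}$ for Euler's beta function.

\begin{lema}\label{estimates}
Let $a,b\geq1$ be integers and let $z\in\mathbb{C}$.
\begin{enumerate}[\normalfont(i)]
\item $|\varphi_{a+b}(z-a)|\leq|z|\,\mathrm{B}(a,b)\,\varphi_a(|z|)\varphi_b(|z|)$.
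\item If $z=O(1/\log n)$ and $a=O(n)$, then
\[|\varphi_a(z)|\leq\varphi_a(|z|)=O(1),\qquad|\psi_a(z)|\leq\psi_a(|z|)=O(|z|/a).\]
\item If $n\geq8$, $t\in\D_n$ and $1\leq i<n$, then
\[\varphi_i(t)\psi_{n-i}(t)=\frac{t\varphi_n(t)}{n-i}+O\Bigl(\frac{|t|^2i}n\Bigr).\]
\end{enumerate}
\end{lema}

\begin{proof}
Part (i) follows from $\varphi_{a+b}(z-a)=z\prod_{j<a}(z-j)\prod_{j<b}(z+j)/(a+b-1)!$. Part (ii) follows from $\varphi_a(|z|)\leq\exp(|z|(1+\log a))$.

For (iii), put $\mu=\min(i,n-i)$. Then
\[\frac{\varphi_i(t)\varphi_{n-i}(t)}{\varphi_n(t)}=\prod_{j=1}^{\mu-1}\Bigl(1+\frac tj\Bigr)\prod_{j=n-\mu}^{n-1}\Bigl(1+\frac tj\Bigr)^{-1}.\]
The logarithm of this ratio is $O(|t|(1+\log\mu))$, which is both $O(1)$ and $O(|t|\mu)$. So the ratio is $1+O(|t|\mu)$. Multiply by $t\varphi_n(t)/(n-i)$ and use $\mu/(n-i)\leq2i/n$.
\end{proof}

\begin{lema}\label{parts}
Fix integers $c\geq0$ and $h\geq1$. Let $\nu$ be large, $1\leq s\leq\nu$ and $\nu-h<a\leq\nu$. The two sums below are polynomials in $t$, and on $\D_\nu$ these polynomials satisfy
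\begin{align*}
\sum_{y=0}^t\varphi_s(y)\varphi_a(ct+y-1)&=\varphi_s(t)\psi_a\bigl((c+1)t\bigr)+O(\nu^{-2}),\\
\sum_{y=0}^t\varphi_s(y)\varphi_a(ct+y)&=O(1).
\end{align*}
\end{lema}

\begin{proof}
Use $\varphi_a(z)=\varphi_{a+1}(z)-\varphi_{a+1}(z-1)$ and sum by parts $s$ times. This gives
\[\sum_{y=0}^t\varphi_s(y)\varphi_a(z+y)=\sum_{i=0}^{s-1}(-1)^i\varphi_{s-i}(t)\varphi_{a+1+i}(z+t-i)+(-1)^s\varphi_{a+s}(z-s).\]
Take $z=ct-1$. The term $i=0$ is $\varphi_s(t)\psi_a((c+1)t)$. By Lemma \ref{estimates}(i) and (ii), the term $i\geq1$ is $O(\mathrm{B}(i+1,a))$, and the last term is $O(\mathrm{B}(s+1,a-1))$. The integral formula for $\mathrm{B}$ gives
\[\sum_{i\geq1}\mathrm{B}(i+1,a)=\mathrm{B}(2,a-1)=\frac1{a(a-1)},\qquad\mathrm{B}(s+1,a-1)\leq\mathrm{B}(2,a-1),\]
which proves the first estimate.

Now take $z=ct$. The term $i=0$ is $O(1)$, the term $i\geq1$ is $O(\mathrm{B}(i,a+1))$, and the last term is $O(\mathrm{B}(s,a))$. Since $\sum_{i\geq1}\mathrm{B}(i,a+1)=1/a$, the second estimate follows.
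\end{proof}

\end{document}
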